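\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{AssumpA}{Assumption A $(\rho,\varepsilon)$}
\newtheorem*{AssumpB}{Assumption A$'$ $(\rho,\varepsilon)$}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}

\begin{document}

\title[Equations with large singular lower-order coefficients]{Parabolic equations with large singular lower-order coefficients in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

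\subjclass[2020]{35K20, 35K67, 35R05}
\keywords{parabolic equations, weighted Sobolev spaces, measurable coefficients, singular drift, Hardy potential}

\begin{abstract}
We study divergence and non-divergence parabolic equations on a half space in Krylov's weighted Sobolev spaces. The leading coefficients are partially BMO, and the lower-order coefficients are measurable functions of the critical sizes $K/x_1$ and $K/x_1^2$. Dong and Kim proved unique solvability for small $K$. We let $K$ be arbitrary and determine all power weights for which the equation is uniquely solvable and obeys the maximum principle. We also give explicit pointwise conditions for solvability, which contain the theorems of Dong and Kim and whose constant is optimal. For non-divergence equations and $p\ge 5/4$ they yield the best value of the smallness constant of Dong and Kim.
\end{abstract}

\maketitle

\section{Introduction}

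This paper concerns the equation $Lu-\lambda u=f$ in $(-\infty,T)\times\bR^d_+$, where $\bR^d_+=\{(x_1,x'):x_1>0\}$, $\lambda\ge0$, and $L$ is one of the operators
\begin{align}
Lu&=-u_t+a^{ij}D_{ij}u+b^iD_iu+cu, \label{ND}\\
Lu&=-u_t+D_i(a^{ij}D_ju+b^iu)+\hat b^iD_iu+cu. \label{D}
\end{align}
We work in the weighted Sobolev spaces of Krylov \cite{Kr}, which are built on $L_p$ with the measure $x_1^{\theta-d}\,dx\,dt$. The bound on the lower-order coefficients which respects the scaling of these spaces is
\begin{equation}\label{K}
|x_1b|+|x_1\hat b|+|x_1^2c|\le K.
\end{equation}

Dong and Kim \cite[Theorems 2.1 and 2.2]{DK} proved unique solvability for $d-1<\theta<d-1+p$ under two smallness conditions. First, $K$ must not exceed an unspecified small number $\varepsilon_1$. Second, the leading coefficients must have small partial mean oscillations on all cylinders $Q_r(Y)$ with $r\le\rho y_1$, where $\rho$ is close to $1$. Our aim is to remove the first condition. With
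\begin{equation}\label{s}
s=(d-1+p-\theta)/p,
\end{equation}
so that the range in \cite{DK} is $0<s<1$, the results are as follows.

\begin{itemize}
\item For arbitrary $K$ and merely measurable $b,\hat b,c$, we find all real $\theta$ for which the equation is uniquely solvable and obeys the maximum principle (Theorem \ref{thm1}). There are none unless $L$ has a barrier. If it has one, they are the numbers strictly between two growth exponents of the Green function. Here $\rho$ may be as small as we like.

\item We give pointwise sufficient conditions (Theorems \ref{thm2} and \ref{thm3}). For \eqref{ND} with the leading coefficients of \cite{DK}, the simplest one is
\[
s(s-1)a^{11}+sx_1b^1+x_1^2c+\frac{a^{-1}(x_1b-\bar b)\cdot(x_1b-\bar b)}{4(p-1)}\le-\nu<0 .
\]
Here $\bar b(t,x_1)$ is any bounded vector whose first component depends on the same single variable in which $a^{11}$ is allowed to be measurable.

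\item The factor $1/(4(p-1))$ cannot be lowered (Proposition \ref{prop}). For simple coefficients we obtain explicit conditions which are necessary and sufficient (Theorem \ref{thm4}). For \eqref{ND} and $p\ge5/4$, the supremum of the possible values of $\varepsilon_1$ is $\delta s(1-s)$, where $\delta$ is the ellipticity constant.
\end{itemize}

The theory for the heat equation is due to Krylov \cite{Kr}. Continuous coefficients were treated in \cite{KK}, and coefficients measurable in time in \cite{KN}. The earlier results with large singular terms that we know of require these terms to have a special form. Dong and Phan \cite{DP1,DP2} studied equations whose singular part comes from one fixed power of $x_1$. Metafune, Negro, and Spina \cite{MNS} studied the Laplacian with a Bessel drift and an inverse square potential with constant coefficients. Dong and Ryu \cite{DR} considered leading coefficients which degenerate like $x_1^2$. Their elliptic operators are ours multiplied by $x_1^2$, and their range of weights comes from a quadratic equation with constant coefficients. For elliptic divergence equations without lower-order terms, sufficient ranges of weights are known under very weak assumptions on the leading coefficients and the domain \cite{BMP}. For a merely measurable drift the indicial polynomial alone does not decide solvability, as the example behind Proposition \ref{prop} shows.

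When $K$ is large the lower-order terms cannot be moved to the right-hand side. We first invert $L-\mu x_1^{-2}$ for large $\mu$, which reduces the problem to the convergence of a Neumann series of positive operators. For Theorem \ref{thm1} we group the terms of this series by the largest distance from the boundary that they reach, as in the Wiener--Hopf factorization for random walks. The barrier localizes each factor, and the interior Harnack inequality compares it with the Green function. Our barriers are parabolic versions of Ancona's strong barriers \cite{An}, and we construct them by the iteration of Rubio de Francia \cite{RF}. For Theorems \ref{thm2} and \ref{thm3} we test the equation with a weighted power of the solution, following \cite{Kr,DK}. We then complete a square modulo a divergence free field, in the spirit of the $L_p$-dissipativity criteria of \cite{CM}.

Section \ref{sec2} contains the statements. In Section \ref{sec3} we study equations with a large potential. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec5}. Section \ref{sec6} deals with simple coefficients and sharpness.

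We write $\bR^{d+1}_+=\bR\times\bR^d_+$ and $Mu=x_1u$. For $X=(t,x)$ and $Y=(\tau,y)$ we set
\begin{gather*}
|X-Y|=\max\{|t-\tau|^{1/2},|x_1-y_1|,|x'-y'|\},\\
Q_r(X)=\{Y:|X-Y|<r,\ \tau<t\},\qquad
\varrho(X,Y)=\frac{x_1+y_1+|X-Y|}{\min\{x_1,y_1\}} .
\end{gather*}
Note that $\varrho(X,X)=2$ and $\varrho(X,Y)\le\varrho(X,X')\varrho(X',Y)$. For a cutoff function $\zeta$ we put $\hat\zeta=x_1|D\zeta|+x_1^2|D^2\zeta|+x_1^2|\zeta_t|$.

\section{Assumptions and main results}\label{sec2}

Let $1<p<\infty$, $p'=p/(p-1)$, and $\theta\in\bR$, and define $s$ by \eqref{s}. All coefficients are real and measurable. They satisfy \eqref{K} and
\begin{equation}\label{ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a^{ij}|\le\delta^{-1}.
\end{equation}
In \eqref{ND} the matrix $a$ is symmetric. We denote by $|\xi|_a^2$ the quadratic form of the inverse of the symmetric part of $a$.

Let $\|\cdot\|_{p,\theta}$ be the $L_p$ norm on $(-\infty,T)\times\bR^d_+$ with the measure $x_1^{\theta-d}\,dx\,dt$, and let $\Lambda=(\lambda+x_1^{-2})^{1/2}$. For \eqref{ND} the spaces $\cU$ of solutions and $\cF$ of data are defined by the norms
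\[
\|u\|_{\cU}=\big\|M(\Lambda^2|u|+\Lambda|Du|+|D^2u|+|u_t|)\big\|_{p,\theta},\qquad
\|f\|_{\cF}=\|Mf\|_{p,\theta}.
\]
For \eqref{D} they are defined by
\begin{gather*}
\|f\|_{\cF}=\inf\big\{\|g\|_{p,\theta}+\|\Lambda^{-1}g_0\|_{p,\theta}: f=D_ig_i+g_0\big\},\\
\|u\|_{\cU}=\|\Lambda u\|_{p,\theta}+\|Du\|_{p,\theta}+\|u_t\|_{\cF}.
\end{gather*}
For $0<s<1$, interpolation and Hardy's inequality show that these norms are equivalent to those in the estimates of \cite{DK}.

\begin{definition}
We call $\theta$ \emph{regular} if $L-\lambda:\cU\to\cF$ is a bijection for all $\lambda\ge0$ and $T\in(-\infty,\infty]$, and
\begin{equation}\label{est}
\|u\|_{\cU}\le N\|Lu-\lambda u\|_{\cF}
\end{equation}
with $N$ independent of $u$, $\lambda$, and $T$. We call $\theta$ \emph{admissible} if in addition the maximum principle holds: $u\ge0$ whenever $u\in\cU$ and $Lu-\lambda u$ is a function $f\le0$ with $\|Mf\|_{p,\theta}<\infty$.
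\end{definition}

\begin{AssumpA}
For every $Y\in\bR^{d+1}_+$ and $r\le\rho y_1$ there is a matrix $\bar a(t,x_1)$ such that the average of $|a-\bar a|$ over $Q_r(Y)$ is at most $\varepsilon$. It satisfies \eqref{ell} with $\delta/2$, it is symmetric in the case \eqref{ND}, and $\bar a^{11}=\bar a^{11}(t)$.
\end{AssumpA}

\begin{AssumpB}
The same holds with $\bar a^{11}=\bar a^{11}(x_1)$.
\end{AssumpB}

These are the assumptions of \cite{DK}, up to a factor $N(d,\delta,\rho,\theta)$ in $\varepsilon$. To see this, let $\bar a$ consist of the partial averages of $a$, and replace it with $\bar a^{11}I$ on the small set where it is not elliptic with constant $\delta/2$.

The next assumption serves only to provide interior estimates. For $p\ne2$ some restriction on $a^{11}$ is needed for these, even if $d=1$; see \cite{DL}.

\begin{assumption}\label{loc}
Assumption A $(\rho_0,\varepsilon_0)$ or A$'$ $(\rho_0,\varepsilon_0)$ holds for some $\rho_0\in(0,1)$, where $\varepsilon_0=\varepsilon_0(d,\delta,p)>0$ is fixed in the proof of Lemma \ref{lem1}. For \eqref{D} with $p=2$ nothing is assumed.
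\end{assumption}

When no space is specified, solutions, subsolutions, and supersolutions are continuous functions on $\bR^{d+1}_+$. For \eqref{ND} they belong locally to $W^{1,2}_q$ with $q=d+1$. For \eqref{D} they belong locally to the energy class $\cH^1_q$ with $q=2$. A \emph{barrier} is a positive supersolution $\phi$ such that
\begin{equation}\label{bar}
L\phi\le-\nu x_1^{-2}\phi,\qquad \phi(X)\le\varrho(X,Y)^C\phi(Y)
\end{equation}
for some $\nu,C>0$ and all $X,Y$. For $f\ge0$ let $Gf$ be the least nonnegative solution of $-Lu=x_1^{-2}f$. We shall see that it exists if $L$ has a barrier and $f$ is bounded with compact support.

A \emph{dyadic cube} of side $\ell=\ell_J\in2^{\bZ}$ is a subset of the boundary of the form
\[
J=[i_0\ell^2,(i_0+1)\ell^2)\times\prod_{k=2}^d[i_k\ell,(i_k+1)\ell),\qquad i_k\in\bZ .
\]
Let $Y_J$ be its center and $W_J=\{(t,x):(t,x')\in J,\ \ell\le x_1<2\ell\}$. Let $J^\pm$ be the translates of $J$ by $\pm4\ell^2$ in time, and $\cD_m(J)$ the set of its dyadic subcubes of side $2^{-m}\ell$. For a positive operator $H$ we write $H(I,J)=\sup_{W_I}H1_{W_J}$. Put
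\begin{gather*}
g_-(m)=\sup_Z\Big(\sum_{I\in\cD_m(Z)}G(I,Z^-)^p\Big)^{1/p},\\
g_+(m)=\sup_Z\Big(\sum_{J\in\cD_m(Z)}G(Z^+,J)^{p'}\Big)^{1/p'},\\
\theta_\pm=p-2\mp p\,\limsup_{m\to\infty}\frac{\log_2g_\pm(m)}m .
\end{gather*}
For the heat operator $G(I,Z^-)\approx2^{-m}$ and $G(Z^+,J)\approx2^{-m(d+1)}$, so that $\theta_-=d-1$ and $\theta_+=d-1+p$.

\begin{theorem}\label{thm1}
Let $L$ be of the form \eqref{ND} or \eqref{D} with any $K<\infty$, and let Assumption \ref{loc} hold.

(i) A number $\theta$ is admissible if and only if $L$ has a barrier and $\theta_-<\theta<\theta_+$.

(ii) If some number is admissible, then every regular $\theta$ is admissible.
\end{theorem}

The following consequence puts no restriction on the size or the oscillation of the tangential drift beyond \eqref{K}.

\begin{corollary}\label{cor}
Let $L$ be of the form \eqref{ND} and let Assumption \ref{loc} hold. Suppose that $r(r-1)a^{11}+rx_1b^1+x_1^2c\le0$ for $r=r_1$ and $r=r_2$. Then $\theta$ is admissible whenever $r_1+(d+1)/p<s<r_2$.
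\end{corollary}

We now state the pointwise conditions.

\begin{theorem}[Non-divergence case]\label{thm2}
Let $K\ge1$ and $\nu>0$. There exist $\rho\in(1/2,1)$ and $\varepsilon,N>0$, depending only on $d,\delta,p,\theta,K,\nu$, with the following property. Let Assumption A $(\rho,\varepsilon)$ or A$'$ $(\rho,\varepsilon)$ hold. Suppose that for each $Q=Q_{\rho y_1}(Y)$ there are a function $\phi(x_1)$ and a vector $\bar b(t,x_1)$ with $|\bar b|\le K$ such that
\begin{equation}\label{c1}
\frac{x_1^2L\phi}{\phi}+\frac{|x_1b-\bar b|_a^2}{4(p-1)}\le-\nu
\end{equation}
in $Q$ outside a set of measure at most $\varepsilon|Q|$. Under Assumption A we require $\phi=x_1^s$ and $\bar b^1=\bar b^1(t)$. Under Assumption A$'$ we require
\[
K^{-1}\le x_1^{-s}\phi\le K,\qquad |x_1\phi'|+|x_1^2\phi''|\le K\phi,\qquad \bar b^1=\bar b^1(x_1).
\]
Then $\theta$ is admissible and \eqref{est} holds with the constant $N$.
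\end{theorem}

\begin{theorem}[Divergence case]\label{thm3}
Let $K\ge1$ and $\nu>0$, and let Assumption \ref{loc} hold. There exist $\rho\in(1/2,1)$ and $\varepsilon,N>0$, depending only on $d,\delta,p,\theta,K,\nu,\rho_0$, with the following property. Suppose that for each $Q=Q_{\rho y_1}(Y)$ there are a function $\beta(x_1)$ with values in $[K^{-1},K]$ and a vector $\bar b(t,x_1)$ with $|\bar b|\le K$ and $\bar b^1/\beta$ independent of $x_1$, such that
\begin{equation}\label{c2}
s(s-1)a^{11}+(s-1)hb^1+sh\hat b^1+h^2c+\frac{|V-\bar b|_a^2}{4(p-1)}\le-\nu
\end{equation}
in $Q$ outside a set of measure at most $\varepsilon|Q|$. Here
\[
h=\beta(x_1)\int_0^{x_1}\frac{dr}{\beta(r)},\qquad
V^i=h\hat b^i-(p-1)hb^i-(1-s)a^{1i}-(p-1)sa^{i1}.
\]
Then $\theta$ is admissible and \eqref{est} holds with the constant $N$.
\end{theorem}

\begin{remark}
Theorems 2.1 and 2.2 of \cite{DK} are special cases. Let $0<s<1$ and let the left-hand side of \eqref{K} be small. In Theorem \ref{thm2} take $\phi=x_1^s$ and $\bar b=0$. In Theorem \ref{thm3} take $\bar b^i=-(1-s)\bar a^{1i}-(p-1)s\bar a^{i1}$, with $\beta=1$ under Assumption A and $\beta=\bar a^{11}$ under Assumption A$'$. Additional bounded lower-order coefficients define an operator from $\cU$ to $\cF$ of norm $O(\lambda^{-1/2})$. They can therefore be included for large $\lambda$ in all our results, which gives assertion (iii) of those theorems.
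\end{remark}

We call $a^{11}$, $x_1b^1$, $x_1\hat b^1$, and $x_1^2c$ the \emph{normal coefficients}.

\begin{theorem}[Simple coefficients]\label{thm4}
Let $L$ be of the form \eqref{ND} or \eqref{D}, with coefficients depending only on $(t,x_1)$.

(i) If the normal coefficients depend only on $t$, then $\theta$ is admissible if and only if $\Phi(t):=x_1^{2-s}L(x_1^s)$ has a negative essential supremum.

(ii) If they depend only on $x_1$, then $\theta$ is admissible if and only if the ordinary differential equation $L\phi=-x_1^{s-2}$ has a solution $\phi(x_1)$ for which $x_1^{-s}\phi$ lies between two positive constants.
\end{theorem}

\begin{proposition}\label{prop}
(i) Let $d\ge2$. For every $p$ and $\theta$, Theorems \ref{thm2} and \ref{thm3} become false if $1/(4(p-1))$ is replaced with a smaller number, even for $a=I$.

(ii) Let $0<s<1$ and $p\ge1+s/4$. For \eqref{ND}, the bound $|x_1b|+|x_1^2c|\le\varepsilon_1$ implies \eqref{c1} with $\phi=x_1^s$, $\bar b=0$, and $\nu=\delta s(1-s)-\varepsilon_1$. Thus \cite[Theorem 2.1]{DK} holds with any
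\[
\varepsilon_1<\delta s(1-s)=\delta(\theta-d+1)(d-1+p-\theta)/p^2,
\]
the other constants depending also on $\varepsilon_1$. It fails for $\varepsilon_1=\delta s(1-s)$.
\end{proposition}

We do not determine the best $\varepsilon_1$ for $p<1+s/4$. Nor do we know whether an operator without any admissible $\theta$ can have a regular one.

\section{Equations with a large potential}\label{sec3}

From now on Assumption \ref{loc} is in force. We use two known facts.

The first is the unweighted theory in the whole space; see \cite[Theorems 2.2 and 2.3]{Do} for \eqref{ND} and \cite{DK2} for \eqref{D}. For each $p\in(1,\infty)$ there are $\varepsilon,N>0$, depending only on $d,\delta,p$, such that the following holds. Let $a$ be defined on $\bR^{d+1}$ and admit the approximation in Assumption A, or that in Assumption A$'$, on all cylinders of radius at most $R$. Let $L_0$ be the operator without lower-order terms, and let $\lambda\ge NR^{-2}$. Then the equation $L_0u-\lambda u=f$, respectively $L_0u-\lambda u=D_ig_i+g_0$, has a unique solution in $W^{1,2}_p$, respectively $\cH^1_p$, on $(-\infty,T)\times\bR^d$, and
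\begin{equation}\label{whole}
\begin{gathered}
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|f\|_p,\\
\text{respectively}\quad\sqrt\lambda\|u\|_p+\|Du\|_p\le N\|g\|_p+N\lambda^{-1/2}\|g_0\|_p .
\end{gathered}
\end{equation}
For \eqref{D} with $p=2$ no regularity of $a$ is needed. The solutions for two exponents agree on common data, by the method of continuity in the intersection of the two spaces.

The second fact is that the local maximum estimate, the H\"older estimate, and the weak and full Harnack inequalities hold for $L$ on $Q_r(Y)$, $r\le y_1/2$. By scaling and \eqref{K}, their constants depend only on $d,\delta,K$ and the integrability exponent used; see \cite[Chapters VI and VII]{Li}.

Set $L_\mu=L-\mu x_1^{-2}$.

\begin{lemma}\label{lem1}
If $\mu\ge\mu_0(d,\delta,p,\theta,K,\rho_0)$, then $L_\mu-\lambda:\cU\to\cF$ is invertible, uniformly in $\lambda\ge0$ and $T$. The same holds with $(p,\theta\pm1)$ or $(q,d)$ in place of $(p,\theta)$, and the inverses agree on common data.
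\end{lemma}

\begin{proof}
In this proof we replace $\Lambda$ in the norms with $\Lambda_\mu=(\lambda+\mu x_1^{-2})^{1/2}$. Given $\kappa\in(0,1/8)$, take a partition of unity $\sum_k\zeta_k^2=1$ with overlap at most $N(d)$ and $\hat\zeta_k\le N(\kappa)$. We require $\zeta_k$ to be supported in $\{|X-Y_k|<\kappa r_k\}$, where $r_k$ is the distance from $Y_k$ to the boundary. Let $a_k=\tilde\zeta_ka+(1-\tilde\zeta_k)I$, where $\tilde\zeta_k$ is a standard cutoff function equal to $1$ for $|X-Y_k|\le r_k/8$ and to $0$ for $|X-Y_k|\ge r_k/4$. We fix $\varepsilon_0$ so small that \eqref{whole} applies to $a_k$ with the exponents $p$ and $q$ and with $R=r_k/N(d,\delta,p,\rho_0)$.

Let $P_k$ be the parabolic operator with leading coefficients $a_k$ and potential $-\lambda-\mu r_k^{-2}$, and let $\Pi=\sum_k\zeta_kP_k^{-1}\zeta_k$. For large $\mu$, \eqref{whole} bounds $\Pi:\cF\to\cU$ independently of $\kappa$. On the support of $\zeta_k$, the difference $L_\mu-\lambda-P_k$ consists of a potential bounded by $N\kappa\Lambda_\mu^2$ and the lower-order terms of $L$. These terms and the commutators with $\zeta_k$ have first-order coefficients bounded by $N(\kappa)x_1^{-1}$ and zeroth-order coefficients bounded by $N(\kappa)x_1^{-2}$. Since $x_1^{-1}\le\mu^{-1/2}\Lambda_\mu$, both $(L_\mu-\lambda)\Pi$ and $\Pi(L_\mu-\lambda)$ differ from the identity by at most $N\kappa+N(\kappa)\mu^{-1/2}$ in norm. Choose $\kappa$ small and then $\mu$ large. In all the spaces the inverse is given by the same Neumann series.
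\end{proof}

Unless stated otherwise, we now take $T=\infty$ and $\lambda=0$. Let
\[
E=L_p(\bR^{d+1}_+,\omega),\qquad d\omega=x_1^{-1-ps}\,dx\,dt .
\]
Then $\|u\|_E=\|M^{-1}u\|_{p,\theta}$, and $\|x_1^{-2}u\|_{\cF}\le\|u\|_E\le\|u\|_{\cU}$ for every $\lambda$. Define
\[
S_\lambda f=\mu(\lambda-L_\mu)^{-1}(x_1^{-2}f),\qquad S=S_0 .
\]
These operators are bounded from $E$ to $\cU$.

\begin{lemma}\label{lem2}
Let $A\ge d+2$, and let $\mu$ be large, depending also on $A$.

(i) We have $0\le S_\lambda\le S$. In particular, $S$ extends to all nonnegative measurable functions by monotone convergence.

(ii) If $f,v\ge0$ and $-L_\mu v\ge\mu x_1^{-2}f$, then $Sf\le v$.

(iii) We have $S(\varrho(\cdot,Y)^A)\le N\varrho(\cdot,Y)^A$ with $N$ independent of $Y$.
\end{lemma}

\begin{proof}
Suppose that $(\lambda-L_\mu)u\le x_1^{-2}f$ with $f\ge0$. We claim that
\begin{equation}\label{local}
u(X)\le N\mu^{-1/2}\sup_Qu^++N\sup_Qf,\qquad Q=Q_{x_1/2}(X),
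\end{equation}
where $N=N(d,\delta,K)$. By scaling and translation we may assume $x_1=1$ and $t=0$. The function $U(\tau,y)=e^{\mu\tau/4}u(\tau,y)$ satisfies $-LU\le4f$ on $Q\cap\{U>0\}$. The local maximum estimate gives $U(X)\le N\|U^+\|_{L_2(Q)}+N\sup_Qf$, and \eqref{local} follows.

Write $\varrho=\varrho(\cdot,Y)$. On $Q$ it is at most $4\varrho(X)$. Hence, for large $\mu$, \eqref{local} implies
\begin{equation}\label{comp}
\sup(u^+/\varrho^A)\le N\sup(f/\varrho^A)\quad\text{whenever the left-hand side is finite.}
\end{equation}

Now let $f\ge0$ be bounded with compact support. By Lemma \ref{lem1}, $S_\lambda f$ is a solution and $M^{-1}S_\lambda f\in L_q$. The local maximum estimate then shows that $|S_\lambda f|/\varrho^{d+2}$ is bounded. Applying \eqref{comp} to $-S_\lambda f$, $S_\lambda f-Sf$, $Sf-v$, and $Sf$, we get the assertions for such $f$. The general case follows by monotone convergence.
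\end{proof}

If $0\le f\le N\varrho^A$, then $Sf$ solves $-L_\mu u=\mu x_1^{-2}f$, by (iii) and the interior estimates. Thus the increasing sequence
\begin{equation}\label{un}
u_n=\mu^{-1}\sum_{k=1}^nS^kf
\end{equation}
satisfies
\begin{equation}\label{un2}
-L_\mu u_n=x_1^{-2}(f+\mu u_{n-1}),\qquad -Lu_n\le x_1^{-2}f .
\end{equation}
By (ii), every $v\ge0$ with $-Lv\ge x_1^{-2}f$ satisfies $v\ge S(v+f/\mu)$, and so $v\ge u_n$. Conversely, if the $u_n$ are locally uniformly bounded, their limit solves $-Lu=x_1^{-2}f$. In that case
\begin{equation}\label{G}
Gf=\mu^{-1}\sum_{k\ge1}S^kf .
\end{equation}
This applies in particular when $L$ has a barrier and $f$ has compact support. We use \eqref{G} as the definition of $Gf$ for general $f\ge0$.

A \emph{step function} is a function $f=\sum_Jf_J1_{W_J}$. For these,
\begin{equation}\label{step}
\|f\|_E^p\approx\sum_J|f_J|^p\ell_J^{\sigma},\qquad\sigma=\theta-p+2 .
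\end{equation}

\begin{lemma}\label{lem3}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ is admissible;
\item[(b)] $G$ is bounded on $E$;
\item[(c)] $\|Gf\|_E\le N\|f\|_E$ for nonnegative step functions $f$.
\end{enumerate}
The constant in \eqref{est} is controlled by the norm of $G$ and the parameters in Lemma \ref{lem1}. The set of admissible $\theta$ is open.
\end{lemma}

\begin{proof}
Assume (a) and let $0\le f\in E$. The solution of $Lu=-x_1^{-2}f$ is nonnegative and satisfies $u=S(u+f/\mu)$. Hence $Gf\le u$, which gives (b).

Assume (b) and put $\Sigma=\sum_{k\ge0}S^k$. Since $0\le(k+1)S^k\le\Sigma^2$, we have $\|S^k\|\le1/2$ for some $k$ controlled by $\|\Sigma\|$. The equation $Lu-\lambda u=f$ in $\cU$ is equivalent to
\[
u=S_\lambda u+(L_\mu-\lambda)^{-1}f\quad\text{in }E .
\]
As $0\le S_\lambda\le S$, it is uniquely solved by a Neumann series of positive operators. The same applies for $T<\infty$, because the corresponding operator sends $u$ to the restriction of $S_\lambda(u1_{t<T})$. This proves (a). Moreover, $S^k$ is bounded for $\theta\pm1$. By the Stein--Weiss interpolation theorem its norm stays below $1$ near $\theta$, which proves openness.

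It remains to show that (c) implies (b). Divide each $W_J$ into congruent parabolic cubes of side $2^{-l}\ell_J$, and let $P$ be the operator of averaging over these cubes. The parabolic Poincar\'e inequality gives $\|u-Pu\|_E\le N2^{-l}\|u\|_{\cU}$. Fix $l$ so that $\|S-PS\|\le1/2$ on $E$. The function $|PSf|$ is dominated by a step function of norm at most $N\|f\|_E$. The bounded operators $\Sigma_n=\sum_{k=0}^nS^k$ satisfy $\Sigma_n\le I+\Sigma_nS$. So (c) yields $\|\Sigma_n\|\le N+\|\Sigma_n\|/2$ with $N$ independent of $n$.
\end{proof}

\begin{lemma}\label{lem4}
Suppose that all the functions $G1_{W_J}$ are locally bounded. Let $Z$ and $\hat Z$ be dyadic cubes with $\ell_{\hat Z}=2^k\ell_Z$, $k\ge0$, and $\operatorname{dist}(Y_Z,\hat Z)\le\ell_{\hat Z}$. Then, with $C=C(d,\delta,K)$ and $N$ independent of the cubes,
\begin{gather}
G1_{W_{\hat Z^-}}\ge N^{-1}2^{-Ck}\quad\text{on }W_Z, \label{H1}\\
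G(Z,J)\le N2^{Ck}\inf_{W_{\hat Z^+}}G1_{W_J}\quad\text{if }\ell_J\le\ell_Z/8 . \label{H2}
\end{gather}
\end{lemma}

\begin{proof}
The cube $Z$ lies later than $\hat Z^-$ and earlier than $\hat Z^+$, with time gaps at least $\ell_{\hat Z}^2$. So we can pass from $W_{\hat Z^-}$ to $W_Z$, and from $W_Z$ to $W_{\hat Z^+}$, along Harnack chains of length $N(d)(k+1)$ contained in $\{x_1>\ell_Z/2\}$. In that region $G1_{W_J}$ solves the homogeneous equation, which gives \eqref{H2}.

For \eqref{H1}, let $W=W_{\hat Z^-}$. The function $S1_W$ is nonnegative, and on $W$ it is bounded and H\"older continuous in the scale invariant sense. Its supremum over $W$ is at least $1/N$. For \eqref{ND} this follows by comparison with a small multiple of a bump function. For \eqref{D} it follows by testing the equation with a bump function and using Caccioppoli's inequality. Hence the supersolution $G1_W\ge\mu^{-1}S1_W$ is at least $1/N$ on a fixed fraction of $W$. Now apply the weak Harnack inequality along the chain.
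\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Necessity}
Let $\theta$ be admissible. For a nonnegative step function $f$, let $\cM f$ be the step function equal to $\sup_{W_I}Gf$ on $W_I$. By Lemma \ref{lem3} and the local maximum estimate applied to \eqref{un2},
\begin{equation}\label{Mb}
\|\cM f\|_E\le N\|f\|_E .
\end{equation}
Taking $f=1_{W_{Z^-}}$ and using \eqref{step}, we get $g_-(m)\le N2^{m\sigma/p}$. Next take $f=\sum_{J\in\cD_m(Z)}f_J1_{W_J}$ with $m\ge3$. By \eqref{H2} with $k=0$ and \eqref{Mb},
\[
\sum_JG(Z^+,J)f_J\le N\inf_{W_{(Z^+)^+}}Gf\le N2^{-m\sigma/p}\Big(\sum_Jf_J^p\Big)^{1/p}.
\]
Thus $g_+(m)\le N2^{-m\sigma/p}$. These two bounds say that $\theta_-\le\theta\le\theta_+$. The inequalities are strict because the admissible set is open.

We now construct a barrier. Let $X_I$ be the center of $W_I$, and define an operator on step functions by $(\cK f)_I=\sum_J\varrho(X_I,X_J)^{-A}f_J$. The block of this matrix between two generations whose sides have ratio $2^m$ has row and column sums at most $N2^{(d+1-A)|m|}$. So $\cK$ is bounded in the norm \eqref{step} if $A$ is large. Fix a cube $J_0$. For small $\kappa>0$ the series
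\[
f=\sum_{k\ge0}(\kappa\cK\cM)^k\cK1_{W_{J_0}}
\]
converges in $E$. Every term is the image under $\cK$ of a nonnegative function, so $0<f_I\le\varrho(X_I,X_J)^Af_J$. Since $\cM$ is subadditive, $\kappa2^{-A}\cM f\le\kappa\cK\cM f\le f$. Hence $\phi=Gf$ is locally bounded, solves $-L\phi=x_1^{-2}f$, and satisfies $\phi\le Nf$. By \eqref{H1} with $k=0$, on $W_I$ we have $\phi\ge f_{I^-}/N\ge f_I/N$. Thus $\phi$ is comparable to $f$, and it is a barrier.

\subsection{Sufficiency}
Let $\phi$ be a barrier and $\theta_-<\theta<\theta_+$. We have $G\phi\le\phi/\nu$, so $g_\pm(m)$ are finite. Therefore, for some $\kappa\in(0,1)$,
\begin{equation}\label{gpm}
g_\pm(m)\le N2^{\mp m\sigma/p-2\kappa m},\qquad m\ge0 .
\end{equation}
Let $C$ be larger than the exponents in \eqref{bar} and in Lemma \ref{lem4}. Put
\[
C'=C+d+1+|\sigma|,\qquad\eta=\kappa/C',\qquad A=C'+(C'+1)/\eta .
\]
None of these numbers depends on $\mu$. We now fix $\mu$ so that Lemma \ref{lem2} holds with $A+C$ in place of $A$.

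\emph{Step 1: factorization.} Let $\chi_j$ and $\chi_{<j}$ be the indicator functions of $\{2^j\le x_1<2^{j+1}\}$ and $\{x_1<2^j\}$, and let
\[
H_j=\sum_{k\ge0}(S\chi_{<j})^kS\le\mu G .
\]
Expand $S^{k+1}$, $k\ge1$, into the products $S\chi_{j_1}S\cdots\chi_{j_k}S$. Grouping them by the largest index and its leftmost position, we obtain
\begin{equation}\label{WH}
\mu G=S+\sum_{j\in\bZ}H_j\chi_jH_{j+1}.
\end{equation}
If $v\ge0$ and $Sv\le v$, then $v\ge S\chi_jv+S\chi_{<j}v$. Iterating this gives
\begin{equation}\label{dom}
H_j\chi_jv\le v .
\end{equation}

\emph{Step 2: decay.} Let $\ell_Z=2^j$, let $\ell_I=2^{j-m}$ with $m\in\bZ$, and set
\[
r(I,Z)=(\ell_I+|Y_I-Y_Z|)/\ell_Z .
\]
We claim that
\begin{equation}\label{decay}
H_{j+1}(I,Z)+H_{j+1}(Z,I)\le N2^{C|m|}(1+r(I,Z))^{C-A}.
\end{equation}
Let $w(X)=(1+|X-Y_Z|/(R\ell_Z))^{\pm A}$ with $R\ge2$. Since $|X-Y_Z|\ge x_1$, we have $w(Y)\le\varrho(X,Y)^Aw(X)$ for all $X,Y$. So Lemma \ref{lem2} (iii) gives $S(\phi w)\le N\phi w$ everywhere. If $x_1<2\ell_Z$, we have the better bound
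\[
w(Y)/w(X)\le(1+2\varrho(X,Y)/R)^A\le1+NR^{-1}\varrho(X,Y)^A .
\]
Also $S\phi\le\mu(\mu+\nu)^{-1}\phi$ by Lemma \ref{lem2} (ii). Hence
\[
\chi_{<j+1}S(\phi w)\le\Big(\frac{\mu}{\mu+\nu}+\frac NR\Big)\phi w .
\]
Fix $R$ so that the factor on the right is less than $1$. Then
\[
H_{j+1}(\phi w)=S\sum_{k\ge0}(\chi_{<j+1}S)^k(\phi w)\le N\phi w .
\]
For the first term in \eqref{decay}, use this with the exponent $-A$ and bound $1_{W_Z}$ by a multiple of $\phi w$. For the second, use the exponent $A$ and bound $1_{W_I}$ in the same way. Since $\varrho\le N2^{|m|}(1+r(I,Z))$ on $W_I\times W_Z$, the claim follows from \eqref{bar}.

\emph{Step 3: norms between generations.} Let $B^-_{j,m}$ be the matrix $H_j(I,Z)$ and $B^+_{j,m}$ the matrix $H_{j+1}(Z,I)$, where $\ell_Z=2^j$ and $\ell_I=2^{j-m}$. We claim that their norms between unweighted $\ell_p$ spaces satisfy
\begin{equation}\label{B}
\|B^\pm_{j,m}\|\le N2^{\mp m\sigma/p-\kappa|m|}.
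\end{equation}

Consider first the entries with $r(I,Z)\ge2^{\eta|m|}$. For $m\le0$ there are no others. For $r\ge1$, each row and each column has at most $N2^{(d+1)|m|}r^{d+1}$ entries with $r(I,Z)\le r$. By \eqref{decay} and $H_j\le H_{j+1}$, the row and column sums of the entries under consideration are at most
\[
N2^{(C+d+1)|m|}2^{-(A-C')\eta|m|}=N2^{-(|\sigma|+1)|m|}.
\]
Schur's test gives \eqref{B} for this part. For $m=1,2$ the remaining entries are also handled by \eqref{decay}.

Now let $m\ge3$ and $r(I,Z)<2^{\eta m}$. Let $k=\lceil\eta m\rceil$, and let $\hat Z$ be the dyadic cube of side $2^k\ell_Z$ containing $I$. Lemma \ref{lem4} applies to $Z$ and $\hat Z$. The function $v=G1_{W_{\hat Z^-}}$ satisfies $Sv\le v$, and $1_{W_Z}\le N2^{Ck}\chi_jv$ by \eqref{H1}. From \eqref{dom} and \eqref{H2} we get
\[
H_j(I,Z)\le N2^{Ck}G(I,\hat Z^-),\qquad H_{j+1}(Z,I)\le N2^{Ck}G(\hat Z^+,I).
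\]
For fixed $Z$ only $N(d)$ cubes $\hat Z$ occur. Hence the first family has $\ell_p$ norm in $I$ at most $N2^{Ck}g_-(m+k)$, and the second has $\ell_{p'}$ norm at most $N2^{Ck}g_+(m+k)$. For fixed $I$ at most $N2^{(d+1)k}$ cubes $Z$ occur. By H\"older's inequality and \eqref{gpm}, this part of $B^\pm_{j,m}$ has norm at most
\[
N2^{(C+d+1)k}g_\pm(m+k)\le N2^{C'\eta m}2^{\mp m\sigma/p-2\kappa m}.
\]
Since $C'\eta=\kappa$, this proves \eqref{B}.

\emph{Step 4: summation.} Let $f\ge0$ be a step function. By \eqref{step} and \eqref{B},
\[
\|\chi_iH_j\chi_jH_{j+1}\chi_lf\|_E\le N2^{-\kappa|i-j|}2^{-\kappa|j-l|}\|\chi_lf\|_E .
\]
Using \eqref{WH} and Young's inequality for convolutions on $\bZ$, we obtain $\|Gf\|_E\le N\|f\|_E$. By Lemma \ref{lem3}, $\theta$ is admissible. This proves assertion (i).

\subsection{Proof of assertion (ii)}
Let $\theta_0$ be admissible and $\theta$ regular. Let $\lambda>0$, and let $f\ge0$ be bounded with compact support. Denote by $u_0\ge0$ and $u$ the solutions of $Lu-\lambda u=-x_1^{-2}f$ for $\theta_0$ and $\theta$. Put $\psi=(1+\kappa x_1)^{-|\theta-\theta_0|/p}$ with $\kappa>0$. Then $\psi(u-u_0)$ belongs to the space $\cU$ for the regular number $\max\{\theta,\theta_0\}$, and it is annihilated by $\psi(L-\lambda)\psi^{-1}$.

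This operator differs from $L-\lambda$ by first-order terms with coefficients $O(\kappa)$ and a potential $O(\kappa/x_1)$. The difference has norm $O(\kappa\lambda^{-1/2})$ from $\cU$ to $\cF$. Taking $\kappa$ small, we conclude from \eqref{est} that $u=u_0\ge0$.

Since $u=S_\lambda(u+f/\mu)$, it follows that $\|\sum_{k\ge1}S_\lambda^kf\|_E\le\mu\|u\|_E\le N\|f\|_E$, with $N$ independent of $\lambda$. As $\lambda\downarrow0$, $S_\lambda f$ increases by \eqref{comp}, and its limit is $Sf$ by Lemma \ref{lem1}. Hence $G$ is bounded on $E$, and $\theta$ is admissible. The theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For $r_1<r<r_2$ we have $L(x_1^r)\le-\delta(r-r_1)(r_2-r)x_1^{r-2}$. So $x_1^r$ is a barrier and $G(x_1^r)\le Nx_1^r$. It follows that $G(I,Z^-)\le N2^{-mr}$ for $I\in\cD_m(Z)$. Using also \eqref{H2}, we get $\sum_{J\in\cD_m(Z)}G(Z^+,J)\le N2^{mr}$ for $m\ge3$. Hence $\theta_-\le d-1+p-pr_2$ and $\theta_+\ge p-2-pr_1$. Now use \eqref{s} and Theorem \ref{thm1}.
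\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec5}

For $u\ge0$, put $U=u+x_1|Du|+x_1^2|D^2u|$ in the case \eqref{ND} and $U=u+x_1|Du|$ in the case \eqref{D}. The first lemma reduces both theorems to an inequality on one cylinder. It uses a slowly varying partition of unity, as in \cite{KK,DK}.

\begin{lemma}\label{lem5}
Given $N_1$, there exist $\rho\in(1/2,1)$ and $\varepsilon,N>0$, depending only on $d,\delta,p,\theta,K,\rho_0,N_1$, with the following property. Suppose that for each $Q=Q_{\rho y_1}(Y)$ there is a function $0\le e\le N_1$, with average at most $2\varepsilon$ over $Q$, such that
\begin{equation}\label{key}
\int\zeta u^p\,d\omega\le N_1\int(\zeta f+\hat\zeta U+\zeta eU)u^{p-1}\,d\omega
\end{equation}
whenever $0\le\zeta\in C_0^\infty(Q)$, $f\ge0$ is bounded, $u\ge0$, and $-Lu\le x_1^{-2}f$. Then $\theta$ is admissible and \eqref{est} holds with the constant $N$.
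\end{lemma}

\begin{proof}
Take $0\le\chi\in C_0^\infty(-1,1)$ with $\sum_{i\in\bZ}\chi(\cdot-i)=1$. For $\eta\in(0,1)$ let $r_i=\eta^{-1}e^{(i+1)/\eta}$. Consider the functions
\[
\zeta=\chi(\eta\log x_1-i)\,\chi(t/r_i^2-i_0)\prod_{k=2}^d\chi(x_k/r_i-i_k),\qquad i,i_0,i_k\in\bZ .
\]
They add up to $1$, have overlap at most $2^{d+1}$, and satisfy $\hat\zeta\le N(d)\eta$. Each is supported in a cylinder $Q=Q_{\rho y_1}(Y)$ with $y_1=4\sqrt d\,r_i$ and $\rho=\rho(d,\eta)\in(1/2,1)$. These cylinders have overlap at most $N(d,\eta)$.

Let $f\ge0$ be bounded with compact support, and let $u=u_n$ be given by \eqref{un}. By \eqref{un2} and Lemma \ref{lem1}, \eqref{key} applies and
\[
\|U\|_E\le N\|u\|_{\cU}\le N(\|u\|_E+\|f\|_E)<\infty .
\]
The spaces $W^{1,2}_p(Q)$ and $\cH^1_p(Q)$ are embedded in $L_{p_1}(Q)$ for some $p_1>p$. By H\"older's inequality and scaling, the sum over all $\zeta$ of the terms containing $e$ is therefore at most $N(\eta)\varepsilon^\kappa\|u\|_{\cU}^p$, where $\kappa=\kappa(d,p)>0$. Summing \eqref{key}, we find
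\[
\|u\|_E^p\le N\|f\|_E\|u\|_E^{p-1}+\big(N\eta+N(\eta)\varepsilon^\kappa\big)(\|u\|_E+\|f\|_E)^p .
\]
Choose $\eta$ small, which fixes $\rho$, and then $\varepsilon$ small. We obtain $\|u_n\|_E\le N\|f\|_E$ for all $n$, and Lemma \ref{lem3} completes the proof.
\end{proof}

\begin{lemma}\label{lem6}
Let $\gamma\in L_\infty(\bR)$ and $\eta>0$. There is a function $k$ with $N^{-1}\le k\le N$ and $|k'|\le N$, where $N=N(\eta,\|\gamma\|_\infty)$, such that
\[
\int_{\bR}k(w''+\gamma w')\,dz\le\eta\int_{\bR}kw\,dz\qquad\text{for }0\le w\in C_0^\infty(\bR).
\]
\end{lemma}

\begin{proof}
Let $g(z,z')$ be the Green function of $\eta w-w''-\gamma w'$ on $\bR$. Let $\kappa_\pm>0$ solve $\kappa_\pm^2\pm\|\gamma\|_\infty\kappa_\pm=\eta$. By the maximum principle, $g$ lies between the two functions $e^{-\kappa_\pm|z-z'|}/(2\kappa_\pm)$. So $k(z')=\int g(z,z')\,dz$ is bounded above and below, and $\int k(\eta w-w''-\gamma w')=\int w\ge0$. This identity also says that $(k'-\gamma k)'=\eta k-1$, which bounds $k'$.
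\end{proof}

\subsection{Non-divergence type equations}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\varepsilon\le\varepsilon_0$, Assumption \ref{loc} holds with $\rho_0=1/2$. It suffices to prove \eqref{key} with $N_1$ independent of $\rho$ and $\varepsilon$. Fix $Q$ and the corresponding $\bar a$, $\bar b$, and $\phi$. Let $e$ be the sum of $|a-\bar a|$ and the indicator function of the set where \eqref{c1} fails. Put
\[
v=\frac u\phi,\qquad\tilde b^i=\frac{\bar b^i}{x_1}+2\bar a^{i1}\frac{\phi'}\phi,\qquad
\tilde L=-\partial_t+\bar a^{ij}D_{ij}+\tilde b^iD_i .
\]
Then
\[
-\frac f{x_1^2\phi}\le\frac{Lu}\phi\le\tilde Lv+\Big(b-\frac{\bar b}{x_1}\Big)\cdot Dv+\frac{L\phi}\phi v+\frac{NeU}{x_1^2\phi}.
\]
We multiply by $v^{p-1}$ and use
\[
v^{p-1}\tilde Lv=p^{-1}\tilde L(v^p)-(p-1)v^{p-2}\bar a^{ij}D_ivD_jv .
\]
Completing the square in $Dv$ produces $x_1^{-2}v^p|x_1b-\bar b|_{\bar a}^2/(4(p-1))$. Replacing $\bar a$ with $a$ here costs at most $Nex_1^{-2}v^p$. So \eqref{c1} gives
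\begin{equation}\label{sub}
\nu v^p\le p^{-1}x_1^2\tilde L(v^p)+N\phi^{-1}(f+eU)v^{p-1}
\end{equation}
in $Q$. To justify this near the zeros of $v$, multiply by $(v+\kappa)^{p-1}$ instead, and let $\kappa\downarrow0$ after the integration below.

We claim that there is a function $m(x_1)$ with $N^{-1}\le m/x_1\le N$ such that
\begin{equation}\label{m}
\int m\tilde Lw\,dx\,dt\le\nu\int mx_1^{-2}w\,dx\,dt
\end{equation}
for all $w\ge0$ compactly supported in $Q$. The term $w_t$ and all terms with a derivative in $x'$ integrate to zero. Under Assumption A, the coefficients $\bar a^{11}$ and $x_1\tilde b^1$ depend only on $t$, and the left-hand side vanishes for $m=x_1$. Under Assumption A$'$, let $z=\log x_1$ and $m=x_1k(z)/\bar a^{11}$. Then
\[
m(\bar a^{11}D_{11}w+\tilde b^1D_1w)\,dx_1=k(w_{zz}+\gamma w_z)\,dz,\qquad\gamma=x_1\tilde b^1/\bar a^{11}-1 .
\]
We extend $\gamma$ by zero, and Lemma \ref{lem6} with $\eta=\nu\delta/2$ gives \eqref{m}.

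Now multiply \eqref{sub} by $m\zeta x_1^{-2}$, integrate, and use \eqref{m} with $w=\zeta v^p$. We have
\[
x_1^2|\tilde L(\zeta v^p)-\zeta\tilde L(v^p)|\le N\hat\zeta\phi^{-p}Uu^{p-1},
\]
and the measure $mx_1^{-2}\phi^{-p}\,dx\,dt$ is comparable to $d\omega$. Since $\nu-\nu/p>0$, we obtain \eqref{key}.
\end{proof}

\subsection{Divergence type equations}

\begin{proof}[Proof of Theorem \ref{thm3}]
Again we prove \eqref{key}. Let $e$ be the indicator function of the subset of $Q$ where \eqref{c2} fails, and let $\Phi$ be the sum of the first four terms in \eqref{c2}. Put
\[
y=\int_0^{x_1}\frac{dr}{\beta(r)},\qquad v=y^{-s}u,\qquad\xi=hDv/v .
\]
Since $h=y/y'$,
\begin{gather*}
Du=h^{-1}y^sv(\xi+se_1),\\
D(y^{1-s}v^{p-1})=h^{-1}y^{1-s}v^{p-1}\big((p-1)\xi+(1-s)e_1\big).
\end{gather*}
Test the inequality $-Lu\le x_1^{-2}f$ with $\zeta y^{1-s}v^{p-1}$. The time derivative contributes $p^{-1}\int\zeta_tyv^p$. This term and those containing $D\zeta$ are bounded by $N\int\hat\zeta Uu^{p-1}\,d\omega$. The remaining terms of $Lu$ give the integral of $\zeta yh^{-2}v^p$ times
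\begin{multline*}
-\big(a(\xi+se_1)+hb\big)\cdot\big((p-1)\xi+(1-s)e_1\big)+h\hat b\cdot(\xi+se_1)+h^2c\\
=\Phi+V\cdot\xi-(p-1)a^{ij}\xi_i\xi_j\le-\nu+Ne+\bar b\cdot\xi .
\end{multline*}
In the last step we completed the square and used \eqref{c2}. Finally,
\[
yh^{-2}v^p\,\bar b\cdot\xi=p^{-1}\beta^{-1}\bar b\cdot D(v^p),
\]
and the field $\bar b/\beta$ is divergence free. So the contribution of $\bar b\cdot\xi$ is at most $N\int\hat\zeta u^p\,d\omega$. As $yh^{-2}v^p\,dx\,dt$ is comparable to $u^p\,d\omega$, we get \eqref{key}.

To justify the computation near the zeros of $v$, carry it out for $u+\kappa y^s$. The additional terms are bounded by integrals of constant multiples of $\kappa\big(1+(v+\kappa)^{p-2}|Dv|\big)$ over $\operatorname{supp}\zeta$. They tend to zero with $\kappa$ because $p>1$.
\end{proof}

\section{Simple coefficients and sharpness}\label{sec6}

In this section $\chi\in C_0^\infty(\bR)$ is nonnegative and equal to $1$ on $[-1,1]$.

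\begin{proof}[Proof of Theorem \ref{thm4}]
Assumption A or A$'$ holds with $\bar a=a$ for all $\rho$ and $\varepsilon$.

\emph{Sufficiency.} In case (ii), the differential equation gives $|x_1\phi'|\le N\phi$, and for \eqref{ND} also $|x_1^2\phi''|\le N\phi$. For \eqref{ND} both assertions now follow from Theorem \ref{thm2} with $\bar b=x_1b$ and a larger $K$. For \eqref{D}, assertion (i) follows from Theorem \ref{thm3} with $\beta=1$ and $\bar b=V$.

In the remaining case we follow the proof of Theorem \ref{thm2} with $e=0$. We have $\phi^{-1}L(\phi v)=\tilde Lv+vL\phi/\phi$, where
\[
\tilde Lv=-v_t+D_i(a^{ij}D_jv)+\tilde b^iD_iv,\qquad
\tilde b^i=b^i+\hat b^i+(a^{1i}+a^{i1})\phi'/\phi .
\]
So \eqref{sub} holds in the weak sense for some $\nu>0$. Let $y=\int_0^{x_1}dr/a^{11}(r)$, $z=\log y$, and $m=yk(z)$. Then
\[
m\big(D_1(a^{11}D_1w)+\tilde b^1D_1w\big)\,dx_1=k(w_{zz}+\gamma w_z)\,dz,\qquad\gamma=y\tilde b^1-1 .
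\]
Lemma \ref{lem6} gives \eqref{m} with a Lipschitz function $m$, and \eqref{key} follows as before.

\emph{Necessity.} Let $\theta$ be admissible. Suppose that $\psi(x_1)\ge0$, that $L\psi$ is locally bounded, and that $-L\psi\le x_1^{-2}f$ with $f\ge0$. Let $0\le\zeta\in C_0^\infty(\bR^{d+1}_+)$. We write $L(\zeta\psi)$ as $\zeta L\psi$ plus a commutator, and use the maximum principle and \eqref{est}. This gives
\begin{equation}\label{one}
\|\zeta\psi\|_E\le N\|\zeta f\|_E+N\|\hat\zeta(\psi+x_1|\psi'|)\|_E .
\end{equation}

In case (i), take $\psi=x_1^s$, $f=\Phi^-(t)x_1^s$, and $\zeta=\chi(\eta\log(x_1/r))\chi_0(t)\chi(|x'|)$, where $\Phi^-=\max\{-\Phi,0\}$. Letting $r\to0$ and then $\eta\to0$, we get $\|\chi_0\|_{L_p(\bR)}\le N\|\chi_0\Phi^-\|_{L_p(\bR)}$ for every nonnegative $\chi_0\in C_0^\infty(\bR)$. Hence $\Phi\le-1/N$ almost everywhere.

In case (ii), apply Section \ref{sec3} with $d=1$ to the operator formed by the normal coefficients. Let $\phi_n$ be the functions \eqref{un} for $f=x_1^s$. They do not depend on $t$, by translation invariance, and $A_n=\sup x_1^{-s}\phi_n$ is finite by Lemma \ref{lem2} (iii). By \eqref{un2},
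\[
-L\phi_n\le x_1^{s-2},\qquad|x_1\phi_n'|\le N(A_n+1)x_1^s .
\]
Suppose that $A_n\ge1$, and choose $r$ with $\phi_n(r)\ge A_nr^s/2$. Then $\phi_n\ge A_nx_1^s/4$ for $|\log(x_1/r)|\le1/N$. Use \eqref{one} with $\psi=\phi_n$ and
\begin{equation}\label{zeta}
\zeta=\chi(\eta\log(x_1/r))\,\chi(t/R^2)\,\chi(|x'|/R).
\end{equation}
Letting $R\to\infty$, we get $A_n\le N\eta^{-1/p}(1+\eta A_n)$. Since $p>1$, a small $\eta$ gives $A_n\le N$. Thus $\phi=\lim\phi_n$ solves $L\phi=-x_1^{s-2}$ and satisfies $\phi\le Nx_1^s$. The lower bound follows from \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(i) The function $P=x_1/(x_1^2+x_2^2)$ is harmonic, $|DP|=P/x_1$, and $\int_{\bR}P\,dx_2=\pi$. Let $v=P^{1/p}$ and $\xi=x_1Dv/v$. Then
\[
|\xi|=1/p,\qquad x_1^2\Delta v=-(p-1)p^{-2}v .
\]
Define $L=-\partial_t+\Delta+b^iD_i+c$ by the identity
\[
x_1^{-s}L(x_1^sw)=-w_t+\Delta w+\frac{2(p-1)}{x_1}\,\xi\cdot Dw-\frac{p-1}{p^2x_1^2}\,w .
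\]
Then \eqref{K} holds, $x_1b=2(p-1)\xi-2se_1$, and $L(x_1^sv)=0$. With $\phi=x_1^s$ and $\bar b=-2se_1$,
\[
\frac{x_1^2L\phi}\phi=-\frac{p-1}{p^2},\qquad|x_1b-\bar b|^2=\frac{4(p-1)^2}{p^2}.
\]
So the left-hand side of \eqref{c1} is identically zero, and it becomes a negative constant if $1/(4(p-1))$ is lowered. The same is true of \eqref{c2} if we regard the drift as $\hat b$, take $\beta=1$, and take for $\bar b$ the constant vector $V-2(p-1)\xi$.

On the other hand, let $u=\zeta x_1^sv$ with $\zeta$ as in \eqref{zeta}. Then $x_1^2|Lu|\le N\hat\zeta x_1^sv$. Since $\int v^p\,dx_2$ is finite and independent of $x_1$,
\[
\limsup_{R\to\infty}\frac{\|x_1^2Lu\|_E}{\|u\|_E}\le N\eta .
\]
As $\eta$ is arbitrary, \eqref{est} fails.

(ii) Let $B=|x_1b|\le\varepsilon_1<\delta s(1-s)$. Since $s\le4(p-1)$,
\[
\frac{|x_1b|_a^2}{4(p-1)}\le\frac{B^2}{4(p-1)\delta}\le(1-s)B .
\]
The left-hand side of \eqref{c1} is therefore at most
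\[
-\delta s(1-s)+sB+|x_1^2c|+(1-s)B\le\varepsilon_1-\delta s(1-s).
\]
For $\varepsilon_1=\delta s(1-s)$, the operator $L=-\partial_t+\delta\Delta+\varepsilon_1x_1^{-2}$ annihilates $x_1^s$. The functions $u=\zeta x_1^s$ then violate \eqref{est}, as in (i).
\end{proof}

\end{document}
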